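# Extremal quasiconformal distortion of Hausdorff measures by averaging disc centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Uriarte-Tuero's theorem that Astala's dimension bound is attained by a compact set of positive finite Hausdorff measure whose image also has positive finite measure. Both sets are obtained from one Cantor set of positive area by averaging the centres of the discs that define it. A two-point inequality, which follows from the triangle inequality, replaces the Carleson packing argument. The same proof covers general gauge functions.

## 1. Introduction

Throughout, $K\ge1$, $0<t<2$, and
$$t'=\frac{2Kt}{2+(K-1)t},\qquad\text{that is,}\qquad \frac2{t'}-1=\frac1K\Big(\frac2t-1\Big).$$

Astala [1] proved that a planar $K$-quasiconformal map sends a compact set of dimension $t$ to a set of dimension at most $t'$, and that equality can occur. Two refinements are known for compact $E$ and $K$-quasiconformal $\phi$:
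$$\mathcal H^t(E)=0\ \Rightarrow\ \mathcal H^{t'}(\phi E)=0,\qquad E\text{ is }\sigma\text{-finite for }\mathcal H^t\ \Rightarrow\ \phi E\text{ is }\sigma\text{-finite for }\mathcal H^{t'}.\tag{1}$$
For $t'=1$ they are due to Astala, Clop, Mateu, Orobitg and Uriarte-Tuero [2]. In general, the first is due to Lacey, Sawyer and Uriarte-Tuero [8], and the second to Astala, Clop, Tolsa, Uriarte-Tuero and Verdera [3]. We use none of these results. Our subject is the matching example.

**Theorem 1** (Uriarte-Tuero [12, Theorem 2.2]). *There are a compact set $E\subset\mathbb C$ and a $K$-quasiconformal map $\phi:\mathbb C\to\mathbb C$ such that*
$$0<\mathcal H^t(E)<\infty\qquad\text{and}\qquad 0<\mathcal H^{t'}(\phi E)<\infty .$$

### Earlier proofs

The proof in [12] packs each disc with discs of unequal sizes, shrinks them by small factors, and composes radial stretchings. It obtains the lower bounds from a Carleson packing condition for families of discs [12, Lemma 3.2]. For general gauges this argument is repeated, with an inductive choice of parameters and an implicitly constructed target gauge. Two regularization lemmas for gauges then give the sharpness of (1).

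The construction was reused in [3, 4, 5, 6, 11]. In the most streamlined version I know, infinitely many discs fill each disc up to a null set ([3, §8], [4, §4]). This removes an infinite product, but the lower bound for the measure in [4] still rests on small shrinking factors and the packing condition.

### What is new

A *gauge* is a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ vanishing only at $0$. The measure $\mathcal H^h$ is defined by the sums $\sum h(\operatorname{diam}U_j)$ over fine covers, and $\mathcal H^t$ is the case $h(s)=s^t$. Our estimates hold whether the $U_j$ are arbitrary sets or, as in [12], discs.

A *profile* is a nondecreasing right-continuous function $u:(0,1]\to(0,1]$ with $u(0+)=0$ and $u(1)=1$. Thus $du$ is a probability measure on $(0,1]$, and it gives mass $u(r)$ to $(0,r]$. Let $\Delta=\{|z|\le\frac12\}$.

**Theorem 2.** *There are compact sets $E_u\subset\Delta$, one for each profile $u$, with the following properties.*

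*(a) For every gauge $h$,*
$$\frac18\liminf_{r\to0}\frac{h(r\,u(r))}{r^2}\ \le\ \mathcal H^h(E_u)\ \le\ \limsup_{r\to0}\frac{h(r\,u(r))}{r^2}.$$
*If the lower limit is infinite, then $E_u$ is not $\sigma$-finite for $\mathcal H^h$.*

*(b) For every $K\ge1$, some $K$-quasiconformal map of $\mathbb C$, equal to the identity outside $\Delta$, maps $E_u$ onto $E_{u^{1/K}}$.*

**Proof of Theorem 1.** Take $u(r)=r^{2/t-1}$. Then $r\,u(r)=r^{2/t}$ and $r\,u(r)^{1/K}=r^{2/t'}$. By Theorem 2, both measures lie in $[\frac18,1]$. ∎

The use of area-filling discs, each piece carrying the area of its disc, is Uriarte-Tuero's idea. Nested radial stretchings already appear in [2]. The new ingredients are the averaging formula (2) and the inequality (4) below. With them we need no packing condition, no smallness or separation assumption, and no inductive choice of shrinking factors. The discs are chosen once, independently of $K$, $t$ and the gauge.

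Section 2 contains the whole proof of Theorem 2. It quotes two textbook facts: Vitali's covering theorem, and the fact that a nonconstant locally uniform limit of $K$-quasiconformal maps of $\mathbb C$ is $K$-quasiconformal [9, Chapter II, §5]. Section 3 deduces the other theorems of [12].

## 2. Proof of Theorem 2

### 2.1. The sets

Discs are closed. A disc $D$ has centre $c_D$ and diameter $d_D$.

Let $\mathcal D_0=\{\Delta\}$. Given $\mathcal D_{n-1}$, choose in the interior of each $P\in\mathcal D_{n-1}$ a nonempty finite family of disjoint discs of diameter at most $2^{-n}$. These are the *children* of $P$, and all the children together form $\mathcal D_n$. By Vitali's theorem we can arrange that the total area lost in this step is at most $2^{-n-2}$. Then
$$Z=\bigcap_n\bigcup_{D\in\mathcal D_n}D$$
is compact and has area at least $\frac\pi4-\frac14>\frac12$. Any two discs of $\mathcal D=\bigcup_n\mathcal D_n$ are nested or disjoint.

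For $z\in Z$ and $0<r\le1$, let $D(z,r)$ be the largest disc of $\mathcal D$ that contains $z$ and has diameter less than $r$. Let $c(z,r)$ be its centre. Define
$$T(z)=\int_{(0,1]}c(z,r)\,du(r),\qquad E_u=T(Z).\tag{2}$$

Fix $D\in\mathcal D$ and $z\in Z\cap D$. For $r>d_D$, the disc $D(z,r)$ contains $D$ and does not depend on the choice of $z$. Hence the similarity
$$S_D(x)=u(d_D)\,x+\int_{(d_D,1]}c(z,r)\,du(r)$$
depends only on $D$. For $r\le d_D$ we have $c(z,r)\in D$. By convexity, the $du$-average of $c(z,r)$ over $(0,d_D]$ lies in $D$, and $S_D$ sends this average to $T(z)$. Therefore
$$T(Z\cap D)\subset S_D(D),\quad\text{a disc of diameter }d_D\,u(d_D).\tag{3}$$
The sets $Z\cap D$ are relatively open in $Z$, so $T$ is continuous and $E_u$ is compact. Since $S_\Delta$ is the identity, $E_u\subset\Delta$.

### 2.2. The measures

**Upper bound.** By (3), the discs $S_D(D)$ with $D\in\mathcal D_n$ cover $E_u$. Comparing areas gives $\sum_{D\in\mathcal D_n}d_D^2\le1$, so
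$$\sum_{D\in\mathcal D_n}h\big(d_D\,u(d_D)\big)\le\sup_{r\le2^{-n}}\frac{h(r\,u(r))}{r^2}.$$
Let $n\to\infty$.

**Lower bound.** We claim that for distinct $z,w\in Z$,
$$|T(z)-T(w)|\ \ge\ \tfrac12\,|z-w|\;u(|z-w|).\tag{4}$$
Fix $r$, write $c=c(z,r)$ and $c'=c(w,r)$, and put $q=(c-c')/(z-w)$. By maximality, the discs $D(z,r)$ and $D(w,r)$ are equal or disjoint. If they are equal, then $q=0$ and $r>|z-w|$. If they are disjoint, then
$$|(c-c')-(z-w)|\le|c-z|+|c'-w|\le|c-c'|.$$
This says that $|q-1|\le|q|$, that is, $\operatorname{Re}q\ge\frac12$. So $\operatorname{Re}q\ge0$ for all $r$, and $\operatorname{Re}q\ge\frac12$ for $r\le|z-w|$. Integrating against $du$ gives
$$\operatorname{Re}\frac{T(z)-T(w)}{z-w}\ge\tfrac12\,u(|z-w|),$$
which proves (4).

Now suppose that $a>0$ and $h(r\,u(r))\ge ar^2$ for all $r\le r_0$. Let $U$ be a set with $\operatorname{diam}U<r_0\,u(r_0)$. For distinct $z,w\in T^{-1}(U)$, put $r=|z-w|/2$. By (4), $r\,u(r)\le\operatorname{diam}U$. Hence $r<r_0$ and $ar^2\le h(\operatorname{diam}U)$.

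A set of diameter $\delta$ lies in a square of side $\delta$, so $T^{-1}(U)$ has outer area at most $4h(\operatorname{diam}U)/a$. Summing over fine covers of any set $A\subset\mathbb C$ gives
$$\operatorname{area}^*\big(T^{-1}(A)\big)\le\frac4a\,\mathcal H^h(A).$$
Taking $A=E_u$ yields $\mathcal H^h(E_u)\ge a/8$. If $a$ can be taken arbitrarily large, then every set of finite $\mathcal H^h$-measure has a preimage of area zero, so countably many such sets cannot cover $E_u$. This proves (a).

### 2.3. The map

Let $D$ be a child of $P$. For $z\in Z\cap D$ and $d_D<r\le d_P$ we have $c(z,r)=c_D$. The definitions of $S_D$ and $S_P$ therefore give
$$S_D(c_D)=S_P(c_D).$$
Since $u(d_D)\le u(d_P)$, it follows that
$$S_D(D)\subset S_P(D)\subset S_P(P),$$
and the first two discs are concentric. By induction, the discs $S_P(D)$ of any one generation are pairwise disjoint.

Let $\widetilde T$ and $\widetilde S_D$ be the corresponding maps for the profile $u^{1/K}$, and put $L_D=\widetilde S_D\circ S_D^{-1}$. We construct homeomorphisms $\phi_n$ of $\mathbb C$ such that
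$$\phi_n=L_D\ \text{ on }S_D(D)\qquad\text{for all }D\in\mathcal D_n.\tag{5}$$

Start with $\phi_0=\mathrm{id}$. To obtain $\phi_n$, change $\phi_{n-1}$ only on the discs $S_P(D)$, where $D\in\mathcal D_n$ and $P$ is its parent. On the inner disc $S_D(D)$ use $L_D$. On the surrounding annulus, which may be just a circle, use the radial stretching
$$S_P(c_D)+\lambda\zeta\ \longmapsto\ \widetilde S_P(c_D)+\lambda^{1/K}\zeta,\qquad|\zeta|=\tfrac12d_D,\quad u(d_D)\le\lambda\le u(d_P).$$

On the outer circle this is $S_P(c_D+\zeta)\mapsto\widetilde S_P(c_D+\zeta)$, which agrees with $L_P=\phi_{n-1}$. On the inner circle it is $S_D(c_D+\zeta)\mapsto\widetilde S_D(c_D+\zeta)$, which agrees with $L_D$. Thus $\phi_n$ and $\phi_{n-1}$ both map $S_P(D)$ homeomorphically onto $\widetilde S_P(D)$, with the same boundary values. So $\phi_n$ is a homeomorphism satisfying (5).

The map $\phi_n$ consists of finitely many similarities and radial stretchings of annuli, so it is Lipschitz and preserves orientation. In each stretching, the tangential derivative is $K$ times the radial derivative in modulus. Hence $\phi_n$ is $K$-quasiconformal.

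For $m\ge n$, the map $\phi_m$ equals $\phi_n$ outside the discs $S_D(D)$, $D\in\mathcal D_n$, and maps each of them onto $\widetilde S_D(D)$. Therefore $|\phi_m-\phi_n|\le2^{-n}$. The uniform limit $\phi$ is the identity outside $\Delta$, so it is nonconstant and hence $K$-quasiconformal.

Finally, let $z\in Z\cap D$ with $D\in\mathcal D_n$. By (3) and (5), both $\phi_n(T(z))$ and $\widetilde T(z)$ lie in $\widetilde S_D(D)$. Letting $n\to\infty$ gives $\phi\circ T=\widetilde T$. This proves (b). ∎

## 3. The other results of [12]

### 3.1. Nonremovability for BMO

**Corollary 3.** *For every $K\ge1$ there are a compact set $E$ with $0<\mathcal H^{2/(K+1)}(E)<\infty$ and a function $f\in BMO(\mathbb C)$ that is $K$-quasiregular on $\mathbb C\setminus E$ but has no quasiregular extension to $\mathbb C$.*

This answers Question 4.2 of [2]. The deduction uses the classical Cauchy transform argument (compare Kaufman [7]) and Reimann's theorem [10] that composition with a quasiconformal map of $\mathbb C$ preserves $BMO(\mathbb C)$.

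*Proof.* Take $u(r)=r^K$, so that $t=2/(K+1)$, $t'=1$ and $u(r)^{1/K}=r$. Let $E=E_u$, let $\phi$ be as above, and let $\mu$ be the image under $\widetilde T$ of area on $Z$. By (4), $|\widetilde T(z)-\widetilde T(w)|\ge\frac12|z-w|^2$. Hence $\mu(B)\le4R$ for every disc $B=B(x,R)$.

Put $F(z)=\int(\zeta-z)^{-1}\,d\mu(\zeta)$. By Fubini's theorem, the contribution of $2B$ to $F$ has mean modulus at most $6\mu(2B)/R\le48$ on $B$. On $B$, the remaining contribution differs from its value at $x$ by at most
$$\int_{|\zeta-x|>2R}\frac{2R}{|\zeta-x|^2}\,d\mu(\zeta)\le\sum_{j\ge1}\frac{2R\cdot4\cdot2^{j+1}R}{(2^jR)^2}=16.$$
So $F\in BMO(\mathbb C)$. Since $F$ is holomorphic off $\phi E$, the function $f=F\circ\phi$ is in $BMO(\mathbb C)$ and is $K$-quasiregular off $E$.

Suppose that $f$ had a quasiregular extension $\hat f$. Then $\hat f\circ\phi^{-1}$ would be quasiregular on $\mathbb C$ and holomorphic off the null set $\phi E$, hence entire by Weyl's lemma. This contradicts Liouville's theorem, because $zF(z)\to-\mu(\mathbb C)\ne0$ as $z\to\infty$. ∎

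### 3.2. Sharpness in terms of gauges

Theorem 2(a) depends only on $u$ near $0$. From now on we specify $u$ on a small interval $(0,r_0)$ and set $u=1$ on $[r_0,1]$. We take $E=E_u$, take $\phi$ from Theorem 2(b), and write
$$s=r\,u(r),\qquad\tau=r\,u(r)^{1/K}.$$
The measures of $E$ and $\phi E$ are governed by $h(s)/r^2$ and $h(\tau)/r^2$ respectively. Note that
$$\tau^K=s\,r^{K-1}\le s\le\tau\le r.\tag{6}$$

**Corollary 4.** *Let $g$ and $k$ be gauges with $g(x)/x^t\to0$ and $k(x)/x^{t'}\to\infty$ as $x\to0$. Each of the following holds for some compact $E$ and some $K$-quasiconformal $\phi$.*

*(i) $\mathcal H^t(E)=0$, and $\phi E$ is not $\sigma$-finite for $\mathcal H^k$.*

*(ii) $\mathcal H^g(E)=0$, and $\phi E$ is not $\sigma$-finite for $\mathcal H^{t'}$.*

By (i), neither conclusion in (1) can be strengthened by passing to such a gauge $k$. By (ii), neither hypothesis can be weakened by passing to such a gauge $g$. These are the four sharpness assertions in the introduction of [12], and they include [12, Theorem 4.4].

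*Proof.* Put $\beta=2/t-1$ and write $u(r)=r^\beta\ell(r)$. Then
$$s^t/r^2=\ell(r)^t,\qquad\tau^{t'}/r^2=\ell(r)^{t'/K}.$$

(i) The function $m(r)=\sup_{0<x\le r}x^{t'}/k(x)$ is continuous and nondecreasing, and tends to $0$. Take $\ell=m^{K/(2t')}$. Then $s^t/r^2\to0$. Since $\tau\le r$,
$$\frac{k(\tau)}{r^2}\ge\frac{\tau^{t'}}{m(r)\,r^2}=m(r)^{-1/2}\to\infty.$$

(ii) Now put
$$m(r)=r^{\beta t}+\sup_{0<x\le r}\frac{g(x)}{x^t},\qquad u(r)=\min_{r\le x\le1}x^\beta m(x)^{-1/(2t)}.$$
Then $u$ is positive, continuous and nondecreasing, and $u(r)\le r^{\beta/2}$. Since $s\le r$ and $\ell\le m^{-1/(2t)}$,
$$g(s)/r^2\le m(r)\,\ell(r)^t\le m(r)^{1/2}\to0.$$
Splitting the minimum at $x=\sqrt r$ gives
$$\ell(r)\ge\min\big\{m(\sqrt r)^{-1/(2t)},\ r^{-\beta/2}m(1)^{-1/(2t)}\big\}\to\infty,$$
so $\tau^{t'}/r^2\to\infty$.

In both cases Theorem 2(a) finishes the proof. ∎

### 3.3. A prescribed source gauge

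**Corollary 5.** *Let $h(x)=x^t\varepsilon(x)$ be a gauge. Assume that near $0$ the function $\varepsilon$ is monotone and $h(x)/x^2$ is nonincreasing, and that $h(x)/x^2\to\infty$ as $x\to0$. Put $\gamma=2/(2+(K-1)t)$ and, for small $x$,*
$$k(x)=\begin{cases}x^{t'}\varepsilon(x^K)^\gamma&\text{if }\varepsilon\text{ is nonincreasing},\\ x^{t'}\varepsilon(x)^\gamma&\text{if }\varepsilon\text{ is nondecreasing}.\end{cases}$$
*Then there are a compact $E$ and a $K$-quasiconformal $\phi$ with $\frac18\le\mathcal H^h(E)\le1$ and $\mathcal H^k(\phi E)\ge\frac18$.*

Both cases of [12, Theorem 4.1] satisfy these assumptions. In the first, $\varepsilon$ is decreasing, so $h(x)/x^2=x^{t-2}\varepsilon(x)$ is decreasing and unbounded. In the second, $\varepsilon(x)^{1/(2-t)}/x$ is decreasing and unbounded, which is our condition on $h(x)/x^2$. We do not need the further hypotheses of [12] that $\varepsilon$ varies more slowly than every power, or that $\varepsilon(x)\lesssim\varepsilon(x^K)$.

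*Proof.* Since $t'=Kt\gamma$, in the first case $k(x)=h(x^K)^\gamma$. So $k$ is a gauge near $0$ in both cases.

For small $r$, let $s$ be the largest solution of $h(s)=r^2$, and set
$$u(r)=s/r=\big(s^2/h(s)\big)^{1/2}.$$
The solution $s$ is nondecreasing and right-continuous in $r$, and tends to $0$. By the assumption on $h(x)/x^2$, the same is true of $u$. Theorem 2(a) gives the bounds for $E$.

By (6),
$$\tau^{t'}\varepsilon(s)^\gamma=\big(s^t\,r^{(K-1)t}\,\varepsilon(s)\big)^\gamma=\big(r^{2+(K-1)t}\big)^\gamma=r^2.$$
Since $\tau^K\le s\le\tau$, we get $k(\tau)\ge r^2$ in both cases. Theorem 2(a) gives the bound for $\phi E$. ∎

If $\varepsilon$ is nondecreasing and $\varepsilon(x)\le C\varepsilon(x^K)$, the same identity gives $k(\tau)\le C^\gamma r^2$. Then $\mathcal H^k(\phi E)$ is also finite, as observed in [12].

### 3.4. Infinite $\sigma$-finite measures

The example of [12, Corollary 3.5] follows by the usual gluing. Take disjoint discs in $\Delta$ converging to a point. In each, choose finitely many disjoint discs $B$ with $\sum d_B^{\,t'}\ge1$; a fine grid achieves this because $t'<2$.

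Transplant the pair $(E,\phi)$ of Theorem 1 from $\Delta$ to each $B$ by a similarity, and use the identity elsewhere. The resulting map is the uniform limit of maps with finitely many transplants, so it is $K$-quasiconformal.

The copies of $E$, together with the limit point, form a compact set. The copy in $B$ has finite $\mathcal H^t$-measure at least $d_B^{\,t}/8\ge d_B^{\,t'}/8$, and its image has finite $\mathcal H^{t'}$-measure at least $d_B^{\,t'}/8$. So the set and its image have infinite but $\sigma$-finite measure in dimensions $t$ and $t'$ respectively.
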